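\documentclass[english]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\kF}{k_{\mathrm F}}
\newcommand{\BF}{B_{\mathrm F}}
\newcommand{\HH}{\mathbb H}
\newcommand{\HF}{\mathbb H^{\mathrm F}}
\newcommand{\Hp}{\mathbb H^{\mathrm{pair}}}
\newcommand{\He}{\mathbb H^{\mathrm{eff}}}
\newcommand{\KK}{\mathbb K}
\newcommand{\KF}{\mathbb K^{\mathrm F}}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Z}{\mathbb Z}
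\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Err}{Err}

\begin{document}
\title{Sharp Rates and Time Scales for the Polaron Dynamics of an Impurity in a Fermi Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An impurity is coupled with strength $\lambda$ to an ideal Fermi gas with Fermi momentum $\kF$ on the three-dimensional torus. Hoang and Pickl approximated its dynamics by a Fr\"ohlich-type evolution, with norm error $C(e^{C\lambda\kF t}-1)\kF^{-1/5}$. We prove a Fr\"ohlich approximation with error of order $\lambda^2t\min\{\kF t,\sqrt{\kF t}\}+\lambda^3\kF t^3$, uniformly in the mass and the state of the impurity, and show that both terms are sharp. At $\lambda=1$ the optimal rate on the time scale $\kF^{-1}$ is therefore $\kF^{-1}$, and the optimal range of times is $t\ll\kF^{-1/3}$. For equal masses and a fixed regular initial state the error is $O(t)$ up to $t=\kF^{-\varepsilon}$, which is again a sharp rate. We also obtain the approximation for all square-integrable potentials, including the Coulomb potential, and determine the couplings for which the impurity decouples on times of order one.
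\end{abstract}

\tableofcontents

\section{Introduction}

A particle moving through a quantum gas carries a cloud of excitations. The simplest model of this cloud is Fr\"ohlich's, in which the particle is coupled linearly to a Bose field. In a Fermi gas the field has to be built from particle-hole pairs, and these are bosons only approximately. We ask how accurate the resulting description is and how long it lasts.

The closest earlier work is that of Hoang and Pickl \cite{HP}. They take a potential with finitely supported Fourier transform $\hat V\ge0$ and a coupling $\lambda\in[\kF^{-1/6},1]$. Their Theorem~3.1 approximates the dynamics in norm by a Fr\"ohlich-type evolution, with error
\begin{equation}\label{eq:HP}
C\big(e^{C\lambda\kF t}-1\big)\kF^{-1/5}.
\end{equation}
The field consists of the collective pair operators of Benedikter, Nam, Porta, Schlein and Seiringer \cite{BNPSS1,BNPSS2}, which are localized on patches of the Fermi surface. We know of no later improvement of \eqref{eq:HP}. Decoupling of impurity and gas was proved, in the large-volume limit, in two dimensions for $\lambda=1$ \cite{JMPP} and in three dimensions for $\lambda=\kF^{-1/2}$ and screened Coulomb potentials \cite{MP}. A similar weak coupling is used in the spectral analysis of Bose--Fermi mixtures in \cite{CMMP}. For an impurity in a Bose gas see \cite{LPS} and the references there.

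In this article we use an exactly bosonic Fr\"ohlich Hamiltonian with one mode for each particle-hole pair. We replace \eqref{eq:HP} by a polynomial bound and prove a matching lower bound. A better estimate for the patch Hamiltonian of \cite{HP} follows as a corollary. We then turn to slow impurities, for which the approximation and an explicit coherent state remain valid almost up to times of order one. This also answers a question on decoupling raised in \cite[Remark~3.10]{HP}.

Treating individual pairs as bosons goes back to Sawada \cite{Saw}, and was made rigorous for the correlation energy by Christiansen, Hainzl and Nam \cite{CHN}. Our map from bosons to fermions is Usui's \cite{Usui}, modified by a hard-core condition that makes it a partial isometry. It intertwines the kinetic energies exactly. In place of a Gr\"onwall argument we use the time-dependent pull-through formula of quantum field theory (see e.g.\ \cite{Ger}) and Parseval's identity in time. The sharp time scale also requires a cancellation between the scattering of particles and of holes, akin to the loop cancellation in one-dimensional Fermi systems \cite{DL}.

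\subsection{The microscopic model}

Let $\Lambda=\R^3/2\pi\Z^3$, $\kF\ge2$, $\BF=\{h\in\Z^3:|h|\le\kF\}$ and $N=|\BF|$. On $L^2(\Lambda,\dd y)\otimes L^2(\Lambda)^{\wedge N}$ we consider
\begin{equation}
\HH=-\beta\Delta_y+\sum_{i=1}^N\big(-\Delta_{x_i}+\lambda V(x_i-y)\big)-\sum_{h\in\BF}|h|^2,
\qquad \beta\ge0,\ \lambda>0 .
\end{equation}
The potential $V(x)=\sum_k\hat V(k)e^{ik\cdot x}$ is real and square integrable. We take $\hat V(0)=0$, which only changes a global phase. With $f_k$ the normalized plane waves and $\Omega_0=\bigwedge_{h\in\BF}f_h$, the object of study is
\[
\psi_t=e^{-i\HH t}\,\phi\otimes\Omega_0,\qquad \|\phi\|=1 .
\]

Except in Theorem~\ref{thm:L2} and its proof, $S=\operatorname{supp}\hat V$ is finite, and $R\ge1$ is such that $|k|\le R$ on $S$. Neither positivity nor evenness of $\hat V$ is assumed. Constants $c,C>0$ depend only on $V$ and $R$ unless stated otherwise.

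\subsection{Relevant parameters and time scales}

Our uniform estimates are expressed through
\begin{equation}\label{eq:rho}
\nu=\lambda^2\min\{\kF^2t^2,\kF t\},\qquad \rho_1=\lambda t\sqrt\nu,\qquad \rho_2=\lambda^3\kF t^3 .
\end{equation}
\begin{itemize}
\item The number of pairs is at most of order $\nu$. Each pair is scattered again, or meets the Pauli principle, with an amplitude at most of order $\lambda t$. This accounts for $\rho_1$. The term $\rho_2$ is a phase of third order in $\lambda$.
\item At $t=\kF^{-1}$ we have $\rho_1=\lambda^2/\kF$. All couplings $\lambda\ll\kF^{1/2}$ are therefore allowed on this time scale.
\item At $\lambda=1$ both $\rho_1$ and $\rho_2$ are small exactly when $t\ll\kF^{-1/3}$. The worst case is an impurity whose speed is comparable to the Fermi velocity. A slow impurity creates only about $\log(\kF t)$ pairs, and the approximation then lasts much longer.
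\end{itemize}

\section{Preliminaries}

\paragraph*{Second quantization}
A \emph{pair} is an element $z=(p_z,h_z)$ of $\BF^c\times\BF$. With the usual fermionic operators $a_p,a_p^*$ we set
\[
k_z=p_z-h_z,\quad \epsilon_z=|p_z|^2-|h_z|^2\in\{1,2,\dots\},\quad
c_z^*=a_{p_z}^*a_{h_z},\quad g_z=\lambda\hat V(k_z)e^{-ik_z\cdot y}.
\]
The $c_z^*$ commute with each other. Put $L_k=\{z:k_z=k\}$, $\PP=\bigcup_{k\in S}L_k$ and $z+l=(p_z+l,h_z+l)$. Let $\HH_0$ be the kinetic energy of the gas minus that of $\Omega_0$. Then
\begin{equation}\label{eq:H}
\HH=-\beta\Delta_y+\HH_0+\sum_z(g_zc_z^*+\bar g_zc_z)+\lambda\sum_l\hat V(l)e^{-il\cdot y}D_l ,
\end{equation}
where $D_l$ is the sum of $a_{q+l}^*a_q$ over those $q$ for which $q$ and $q+l$ are both inside or both outside $\BF$.

\paragraph*{The effective Hamiltonians}
Let $b_z,b_z^*$ be the canonical operators on the bosonic Fock space over $\ell^2(\BF^c\times\BF)$, with vacuum $\Omega$. We write $b^*(f)=\sum_zf(z)b_z^*$ and $c^*(f)=\sum_zf(z)c_z^*$. The Fr\"ohlich Hamiltonian and its evolution are
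\[
\HF=-\beta\Delta_y+\sum_z\big(\epsilon_zb_z^*b_z+g_zb_z^*+\bar g_zb_z\big),\qquad
\Psi_t=e^{-i\HF t}\,\phi\otimes\Omega .
\]
Its almost-bosonic counterpart on the original Hilbert space is
\[
\Hp=-\beta\Delta_y+\sum_{z\in\PP}\big(\epsilon_zc_z^*c_z+g_zc_z^*+\bar g_zc_z\big).
\]
All these operators are self-adjoint by the Kato--Rellich theorem. The symbol $\N$ denotes the number of bosons, or the number of fermions outside $\BF$. The latter equals the number of holes in $\BF$.

\paragraph*{From bosons to fermions}
For a finite set $X$ of pairs let $|X\rangle=\prod_{z\in X}b_z^*\Omega$ and $c_X^*=\prod_{z\in X}c_z^*$. Call $X$ \emph{separated} if $|k_z|\le2R$ on $X$ and the holes of distinct elements are more than $4R$ apart. In such a set the partner of each particle is the only hole within distance $2R$ of it. The vectors $c_X^*\Omega_0$ with $X$ separated are therefore orthonormal.

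Two pairs \emph{collide}, written $z\sim z'$, if $|h_z-h_{z'}|\le5R$. In particular $z\sim z$. A set $X\subset\PP$ is \emph{admissible} if no two distinct elements collide. Define
\[
J|X\rangle=c_X^*\Omega_0\quad\text{for admissible }X,
\]
and let $J$ vanish on all other occupation number states. Then $J$ is a partial isometry, and $\Pi=J^*J$ projects onto the admissible configurations.

Let $\Pi_z$ project onto the configurations in which no boson collides with $z$, and put $\Pi_z^\perp=1-\Pi_z$. A pair collides with a bounded number of elements of $\PP$, so
\begin{equation}\label{eq:coll}
\sum_{z\in\PP}\Pi_z^\perp\le C\N .
\end{equation}
For $z\in\PP$ we have
\begin{equation}\label{eq:inter}
\HH_0J=J\,\dd\Gamma(\epsilon),\qquad Jb_z^*=c_z^*J\Pi_z,\qquad
b_z\Pi=\Pi\,\Pi_zb_z,\qquad c_zJ=J\Pi_zb_z .
\end{equation}
The first three identities follow from the definitions. For the fourth, suppose that $X$ is admissible and $c_zc_X^*\Omega_0\ne0$. Then $p_z=p_{z'}$ and $h_z=h_{z''}$ for some $z',z''\in X$. These two pairs collide, so $z'=z''=z$. Hence $c_zJ=Jb_z\Pi$, and the third identity applies.

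\paragraph*{Patch decomposition}
Patches are needed only for the comparison with \cite{HP}. Let $0<\delta<1/6$ and $N^{2\delta}\ll M\ll N^{2/3-2\delta}$. The construction of \cite{BNPSS1} covers the shell $||p|-\kF|\le R$ by $M$ patches of diameter $O(\kF M^{-1/2})$, centred at points $\kF\hat\omega_\alpha$. It leaves out corridors of bounded width and total length $O(\kF M^{1/2})$.

For $k\in S$ and $k\cdot\hat\omega_\alpha\ge N^{-\delta}$, let $I=I_{\alpha,k}$ be the set of pairs in $L_k$ with both ends in patch $\alpha$. Put $c_I=|I|^{-1/2}\sum_{z\in I}c_z$, $\epsilon_I=2\kF k\cdot\hat\omega_\alpha$ and
\[
\He=-\beta\Delta_y+\sum_I\Big(\epsilon_Ic_I^*c_I+\sum_{z\in I}(g_zc_z^*+\bar g_zc_z)\Big).
\]
This is the effective Hamiltonian of \cite{HP}, up to the particle-hole transformation and an additive constant. We attach to each pair the phase of the momentum it carries, as conservation of momentum requires. We shall use that
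\begin{equation}\label{eq:patch}
|\epsilon_z-\epsilon_I|\le C\kF M^{-1/2}\ \ (z\in I),\qquad
\Big|\PP\setminus\bigcup I\Big|\le C\big(\kF M^{1/2}+\kF^2N^{-2\delta}\big).
\end{equation}
Indeed, an omitted pair either lies within a bounded distance of a corridor or has $\epsilon_z\le C\kF N^{-\delta}$. Pairs of the second kind are counted by Lemma~\ref{lem:low}(i).

\section{Main results}

\subsection{Effective time evolution}

\begin{thm}[Effective dynamics]\label{thm:main}
For all $\kF\ge2$, $\lambda>0$, $\beta\ge0$, $t\in[0,1]$ and all normalized $\phi\in L^2(\Lambda)$,
\begin{equation}\label{eq:main}
\|\psi_t-J\Psi_t\|+\|\psi_t-e^{-i\Hp t}\psi_0\|
\le C\Big(\lambda^2t\min\big\{\kF t,\sqrt{\kF t}\big\}+\lambda^3\kF t^3\Big).
\end{equation}
One can take $C=C_0\big(R(1+\|\hat V\|_2)\big)^\kappa$ with absolute constants $C_0$ and $\kappa$.
\end{thm}

The right side is $C(\rho_1+\rho_2)$. If $\lambda\ge\kF^{-1/3}$, the estimate holds for all $t\ge0$, because $\rho_2\ge1$ for $t\ge1$.

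Let $\Err(t)$ be the supremum of either norm in \eqref{eq:main} over $0<\beta\le1$ and normalized $\phi$. Let $\mathcal H_S$ be the space of states with no fermion outside $\BF\cup(\BF+S)$.

\begin{thm}[Optimality]\label{thm:opt}
Let $\kF$ be sufficiently large.
\begin{enumerate}
\item[(a)] For every $V\ne0$ there is $c>0$ such that, if $\max\{1,\lambda\}\,t\le c$, then
\[
\Err(t)\ \ge\ \sup_{0<\beta\le1,\ \phi}\dist(\psi_t,\mathcal H_S)\ \ge\ c\min\{1,\rho_1\}.
\]
\item[(b)] Let $V(x)=2\cos(e_1\cdot x)+2\cos(2e_1\cdot x)$. There is $c>0$ such that, if $\lambda\in[\kF^{-1/6},1]$ and $\rho_1+\rho_2\le c$, then $\Err(t)\ge c(\rho_1+\rho_2)$.
\end{enumerate}
\end{thm}

\begin{rem}
Take $\lambda=1$ and any $V\neq0$. Then $\Err(\kF^{-1})$ is of exact order $\kF^{-1}$, and for $t\le c$ we have $\Err(t)\to0$ if and only if $t=o(\kF^{-1/3})$. By comparison, \eqref{eq:HP} is small only for $t=O(\kF^{-1}\log\kF)$. The space $\mathcal H_S$ is invariant under all $c_z,c_z^*$ with $z\in\PP$. Part (a) therefore applies to every effective Hamiltonian built from these operators, with or without patches.
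\end{rem}

\begin{cor}[The patch Hamiltonian]\label{cor:patch}
For $0<\lambda\le1$, $\beta\ge0$, $t\ge0$ and $\tau=\lambda\kF t$,
\[
\|\psi_t-e^{-i\He t}\psi_0\|\le C\tau(1+\tau)^3\big(\lambda^{-1}M^{-1/2}+N^{-\delta}+\kF^{-1/2}M^{1/4}\big).
\]
\end{cor}

\begin{rem}
The parameters of \cite{HP} are $M=N^{16/45}$, $\delta=2/15$ and $\lambda\ge\kF^{-1/6}$. They give $C\tau(1+\tau)^3\kF^{-7/30}$, which implies \eqref{eq:HP}. For $\lambda=1$, taking $M=N^{2/9}$ and $\delta$ slightly below $1/9$ gives the rate $\kF^{-1/3+\varepsilon}$.
\end{rem}

The next result removes the assumption of finite support. Let $V_R$ be the part of $V$ with $|k|\le R$, and let $J_R$ be the map $J$ associated with $V_R$ and $R$.

\begin{thm}[Square-integrable potentials]\label{thm:L2}
Let $V\in L^2(\Lambda)$, $\lambda\le1$, and let $\phi\in H^1(\Lambda)$ satisfy $\beta\|\nabla\phi\|^2\le\kF$. There is $C$, depending only on $V$, such that for all $R\ge1$ and $t\in[0,1]$,
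\[
\|\psi_t-J_R\Psi_t\|\le C(1+\kF t)^{3/2}\|V-V_R\|_2^{1/2}+CR^\kappa(\rho_1+\rho_2).
\]
\end{thm}

Both evolutions here use the full potential. With $R=\kF^{1/(2\kappa)}$ the error tends to zero for $t=O(\kF^{-1})$. For the Coulomb potential $\hat V(k)=|k|^{-2}$ we have $\|V-V_R\|_2\le CR^{-1/2}$. The error is then $O(\kF^{-\gamma})$ for $t\le\kF^{-1+\gamma}$, for some $\gamma>0$.

\subsection{Effective coherent state}

We now consider slow impurities. As in \cite[Section~3.2]{HP}, but without patches, let $W(\eta)=e^{b^*(\eta)-b(\eta)}$ and
\[
\eta_t(z)=\frac{e^{-it\epsilon_z}-1}{\epsilon_z}\,g_z,\qquad
\theta_t=\sum_z|g_z|^2\,\frac{t\epsilon_z-\sin t\epsilon_z}{\epsilon_z^2},\qquad
\mu_t=\sup_{0\le s\le t}\|\eta_s\| .
\]

\begin{thm}[Effective coherent dynamics]\label{thm:coh}
For all $\lambda>0$, $\beta\ge0$, $t\ge0$ and normalized $\phi\in H^1(\Lambda)$,
\[
\big\|\psi_t-e^{i\theta_t}JW(\eta_t)\big(e^{i\beta t\Delta}\phi\otimes\Omega\big)\big\|
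\le Ct\big(\lambda+\beta\|\phi\|_{H^1}\big)(\mu_t+\mu_t^2).
\]
For $t\le1$ and every $\varepsilon>0$ we have $\mu_t^2\le C_\varepsilon\lambda^2\big(\log(1+\kF^2t^2)+\kF^\varepsilon t^2\big)$.
\end{thm}

For the Fr\"ohlich evolution itself the logarithm can be removed.

\begin{thm}[Sharp rate for a slow impurity]\label{thm:slow}
For $\lambda,\beta,t\le1$, normalized $\phi\in H^2(\Lambda)$ and every $\varepsilon>0$,
\begin{equation}\label{eq:slow}
\|\psi_t-J\Psi_t\|\le C_\varepsilon\big(\lambda^2t+\lambda\kF^\varepsilon t^{3/2}\|\phi\|_{H^2}\big).
\end{equation}
For $V(x)=2\cos(e_1\cdot x)$ and $\lambda=1$ the following lower bounds hold.
\begin{enumerate}
\item[(a)] If $\phi$ is fixed and $\kF$ is large, the left side is at least $ct$ for all $\beta\in[0,1]$ and $\kF^{-1}\le t\le c\kF^{-1/3}$.
\item[(b)] If $\beta=0$, there are a sequence $\kF\to\infty$ and times $t\le\exp(-c\log\kF/\log\log\kF)$ along which the left side is at least $c$.
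\end{enumerate}
\end{thm}

Thus for $\lambda=\beta=1$ and fixed $\phi$ the error is $O(t)$ on $[0,\kF^{-\varepsilon}]$, for every $\varepsilon>0$. By (b), the factor $\kF^\varepsilon$ in \eqref{eq:slow} cannot be replaced by a power of $\log\kF$.

\begin{cor}[Threshold for decoupling]\label{cor:dec}
Let $V\ne0$ and $\fS=\sum_z|\hat V(k_z)|^2\epsilon_z^{-2}$. Fix $T>0$ and a normalized $\phi\in H^1(\Lambda)$. For all $\lambda,\beta\le1$, with constants that also depend on $T$ and $\phi$,
\[
c\min\{1,\lambda\sqrt\fS\}\le
\sup_{0\le t\le T}\ \inf_{\theta\in\R}\big\|\psi_t-e^{i\theta}e^{i\beta t\Delta}\phi\otimes\Omega_0\big\|
\le C\lambda\sqrt\fS .
\]
Moreover $c\log\kF\le\fS\le C_\varepsilon\kF^\varepsilon$, and the mean of $\fS$ over the integers $\kF^2\le n$ is $O(\log n)$.
\end{cor}

\begin{rem}
In \cite[Remark~3.10]{HP} it is suggested that for $\lambda=o(1)$ decoupling may persist up to times of order one. By the corollary this is true for $\lambda\le\kF^{-\varepsilon}$ and false for $\lambda\ge c(\log\kF)^{-1/2}$. The logarithm is that of Anderson's orthogonality catastrophe \cite{And}.
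\end{rem}

\begin{rem}
Two questions are left open. We do not determine the optimal rate in Theorem~\ref{thm:L2}. For $\lambda=\beta=1$ and fixed $\phi$ we also do not decide whether the approximation holds at times $t=\kF^{-o(1)}$, since the counterexample in Theorem~\ref{thm:slow}(b) has $\beta=0$.
\end{rem}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:patch}}

For a vector $\Psi$ of the bosonic model define
\[
\fC(\Psi)^2=\sum_{z\in\PP}\|\N^{1/2}\Pi_z^\perp b_z\Psi\|^2,\qquad
\fD(\Psi)^2=\sum_{l\in S}\ \sum_{z:\ z,z+l\in\PP}\|\N^{1/2}(b_{z+l}-b_z)\Psi\|^2 .
\]
We first estimate these quantities along the effective evolution. Then we show that they control $\HH J-J\HF$.

\begin{prop}[A priori bounds]\label{prop:apriori}
For $t\le1$ and all pairs $z,z'$,
\begin{gather*}
\|\N^{1/2}\Psi_t\|\le C\sqrt\nu,\qquad \|\N\Psi_t\|\le C(\sqrt\nu+\nu),\qquad \|b_zb_{z'}\Psi_t\|\le C\lambda^2t^2,\\
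\fC(\Psi_t)\le C\lambda t(\sqrt\nu+\nu),\qquad \fD(\Psi_t)\le Ct\nu .
\end{gather*}
\end{prop}

\begin{proof}
Let $\mathcal K_t$ be the set of unit vectors obtained by evolving $\phi\otimes\Omega$ with $\HF$ for a total time $t$, with finitely many factors $e^{-ik\cdot y}$ inserted at intermediate times. By the Dyson series for the linear coupling, these vectors lie in the domain of every power of $\N$.

We have $[b_z,\HF]=\epsilon_zb_z+g_z$ and $b_z\Omega=0$, and $b_z$ commutes with the inserted factors. Hence every $\Phi\in\mathcal K_t$ satisfies the pull-through formula
\begin{equation}\label{eq:pull}
b_z\Phi=-i\lambda\hat V(k)\int_0^te^{-i(t-s)\epsilon_z}\,\Phi^{k,s}\,\dd s,\qquad z\in L_k .
\end{equation}
Here $\Phi^{k,s}\in\mathcal K_t$ has one more factor $e^{-ik\cdot y}$, inserted at time $s$. It is the same vector for all $z\in L_k$. Two applications of \eqref{eq:pull} give the bound on $b_zb_{z'}\Psi_t$.

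For a bounded measurable function $F$ with values in a Hilbert space and $k\in S$,
\begin{equation}\label{eq:pars}
\lambda^2\sum_{z\in L_k}\Big\|\int_0^te^{is\epsilon_z}F(s)\,\dd s\Big\|^2\le C\nu\sup_s\|F(s)\|^2 .
\end{equation}
Indeed, by Lemma~\ref{lem:shell} we have $|L_k|\le C\kF^2$, and each integer occurs at most $C\kF$ times among the $\epsilon_z$. The first fact gives the factor $\kF^2t^2$. The second gives $\kF t$, by Parseval's identity on $[0,2\pi]$.

Taking $F(s)=\Phi^{k,s}$ yields $\|\N^{1/2}\Phi\|^2\le C\nu$ on all of $\mathcal K_t$. Taking next $F(s)=\N^{1/2}\Phi^{k,s}$ yields
\[
\|\N\Phi\|^2=\|\N^{1/2}\Phi\|^2+\sum_z\|\N^{1/2}b_z\Phi\|^2\le C(\nu+\nu^2),\qquad\Phi\in\mathcal K_t .
\]
By \eqref{eq:pull}, the Cauchy--Schwarz inequality in $s$ and \eqref{eq:coll},
\[
\fC(\Psi_t)^2\le C\lambda^2t\sum_{k\in S}\int_0^t\sum_{z\in L_k}\|\N^{1/2}\Pi_z^\perp\Psi_t^{k,s}\|^2\,\dd s
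\le C\lambda^2t^2(\nu+\nu^2).
\]
Finally $\epsilon_{z+l}-\epsilon_z=2k\cdot l$ on $L_k$. The bound on $\fD$ thus follows from \eqref{eq:pars} with
$F(s)=(e^{-2i(t-s)k\cdot l}-1)\N^{1/2}\Psi_t^{k,s}$, for which $\|F(s)\|^2\le Ct^2\nu$.
\end{proof}

By \eqref{eq:inter}, $c_z^*c_zJ=Jb_z^*b_z$ for $z\in\PP$. Together with \eqref{eq:H} and \eqref{eq:inter} this gives
\[
\Hp J-J\HF=\EE_1,\qquad \HH J-J\HF=\EE_1+\EE_2=:\EE,
\]
where
\[
\EE_1=\sum_{z\in\PP}\big(g_zc_z^*J\Pi_z^\perp-\bar g_zJ\Pi_z^\perp b_z\big),\qquad
\EE_2=\lambda\sum_{l\in S}\hat V(l)e^{-il\cdot y}D_lJ .
\]

\begin{prop}[Error terms]\label{prop:err}
For all $\Psi$ in the domain of $\N$,
\begin{align}
\|\EE_1\Psi\|&\le C\lambda\big(\|\N^{1/2}\Psi\|+\fC(\Psi)\big),\label{eq:E1}\\
\|\EE_2\Psi\|&\le C\lambda\big(\|\N^{1/2}\Psi\|+\fC(\Psi)+\fD(\Psi)+\kF\max_{z,z'\in\PP}\|b_zb_{z'}\Psi\|\big),\label{eq:E2}\\
\|\EE\Psi\|&\le C\lambda\|\N\Psi\|.\label{eq:crude}
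\end{align}
These bounds also hold at fixed $y$. The bound \eqref{eq:E1} remains true if the sum in $\EE_1$ is restricted to a subset of $\PP$.
\end{prop}

\begin{proof}
\emph{Annihilation.} In each occupation number configuration at most $C\N$ of the $\Pi_z^\perp$ are nonzero. The Cauchy--Schwarz inequality in each configuration gives $\|\sum_z\bar g_z\Pi_z^\perp b_z\Psi\|\le C\lambda\fC(\Psi)$.

\emph{Creation.} Fix $l\in S$, and let $\Psi(X)$ be the coefficient of $|X\rangle$ in $\Psi$. Then
\[
\sum_{z\in L_l}c_z^*J\Pi_z^\perp\Psi=\sum_{(X,z)}\Psi(X)\otimes c_z^*c_X^*\Omega_0 ,
\]
where $X$ is admissible and $z\in L_l$ collides with an element of $X$. Each nonzero $c_z^*c_X^*\Omega_0$ is, up to sign, a determinant of plane waves with two holes at distance at most $5R$. Fix such a determinant and two such holes. In any representation $(X,z)$ of it, $h_z$ is one of these two holes, because $X$ is admissible. The hole $h_z$ determines $z$, and then $X$. Each determinant therefore occurs at most twice. The squared norm is thus at most $C\sum_X|X|\,\|\Psi(X)\|^2$, which proves \eqref{eq:E1}.

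\emph{Scattering.} Fix $l\in S$. For $z=(p,h)$ put $z^+=(p+l,h)$ and $z^-=(p,h-l)$. Define an operator on the one-boson space by
\begin{equation}\label{eq:Al}
A_l\delta_z=\delta_{z^+}-\delta_{z^-},
\end{equation}
where a term is omitted if $z^\pm$ is not a pair. The anticommutation relations give $[D_l,c_z^*]=c^*(A_l\delta_z)$ and $D_l\Omega_0=0$. Replacing one element $z$ of an admissible set by $z^\pm$ leaves the set separated. Hence
\[
\|D_lJ\Psi\|=\|\dd\Gamma(A_l)\Phi\|,\qquad\Phi=\Pi\Psi .
\]
Since $\|A_l\|\le2$ and $\fC(\Psi)\le\|\N\Psi\|$, we already obtain \eqref{eq:crude}.

For \eqref{eq:E2} we sort the terms of \eqref{eq:Al} with $z=(p,h)\in\PP$ into rank-one operators $|f\rangle\langle f'|$ of three types. We use $|l|^2\le R^2$ and $|l\cdot k_z|\le R^2$.
\begin{itemize}
\item[I.] Suppose $l\cdot h\ge R^2$. Then $|p+l|>|p|$ and $|h-l|<|h|$, so both terms of $z$ are present. We take $f=\delta_{z^-+l}-\delta_{z^-}$ and $f'=\delta_z$.
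\item[II.] Suppose $l\cdot h\le-R^2$ and $z^+$ is a pair. Then $|h+l|<|h|$, so $z+l\in\PP$, and $(z+l)^-=z^+$. We combine the first term of $z$ with the second term of $z+l$, taking $f=\delta_{z^+}$ and $f'=\delta_z-\delta_{z+l}$. The latter term was not used in type I, since $l\cdot(h+l)\le0$.
\item[III.] Every remaining term is taken alone, with $f=\pm\delta_{z^\pm}$ and $f'=\delta_z$.
\end{itemize}
If $l\cdot h\le-R^2$ and $z^-$ is a pair, then $|p-l|>|p|$. In that case $z-l\in\PP$, and the second term of $z$ has been used in type II. So all terms of type III have $|l\cdot h_z|<R^2$. By Lemma~\ref{lem:shell} there are at most $C\kF$ of them.

Within each type, the Gram matrices of $(f_j)$ and of $(f_j')$ have norm at most $4$. Normal ordering and the Cauchy--Schwarz inequality give
\[
\Big\|\sum_jb^*(f_j)b(f_j')\Phi\Big\|^2\le C\|\N^{1/2}\Phi\|^2+\sum_{i,j}\|b(f_i)b(f_j')\Phi\|^2 .
\]
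In types I and II, one of the two families is orthonormal and the other consists of differences $\pm(\delta_{z+l}-\delta_z)$. Since $b_z\Phi=0$ for $z\notin\PP$, the double sum is at most $\fD(\Phi)^2$. By \eqref{eq:inter},
\[
(b_{z+l}-b_z)\Pi=\Pi\big(b_{z+l}-b_z-\Pi_{z+l}^\perp b_{z+l}+\Pi_z^\perp b_z\big),
\]
so $\fD(\Phi)\le\fD(\Psi)+C\fC(\Psi)$. In type III the double sum is at most $C\kF^2\max\|b_zb_{z'}\Psi\|^2$, because $\Pi$ commutes with all occupation numbers. This proves \eqref{eq:E2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\rho_1\le1$. Then $\lambda t\le1$, since $\rho_1\ge\lambda^2t^2$. By density we may also assume $\phi\in H^2$. Duhamel's formula and the two propositions give
\begin{align}
\|e^{-i\Hp t}\psi_0-J\Psi_t\|&\le\int_0^t\|\EE_1\Psi_s\|\,\dd s\le C(\rho_1+\lambda t\rho_1+\rho_1^2)\le C\rho_1,\label{eq:pairF}\\
\|\psi_t-J\Psi_t\|&\le\int_0^t\|\EE\Psi_s\|\,\dd s\le C(\rho_1+\lambda t^2\nu+\lambda^3\kF t^3)\le C(\rho_1+\rho_2).\notag
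\end{align}
The constants came from sums over $S$, from \eqref{eq:coll} and from Lemma~\ref{lem:shell}. All are polynomial in $R$ and $\|\hat V\|_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:patch}]
Since $M\le C\kF^2$, the claim is trivial for $t\ge1$. Let $t\le1$. Define $\widetilde\HH$ from $\HF$ by replacing $\epsilon_z$ with $\epsilon_I$ for $z\in I$, and $g_z$ with $0$ for the omitted pairs. Let $\widetilde\Psi_s=e^{-i\widetilde\HH s}\phi\otimes\Omega$.

By the pull-through formula, $b_z\widetilde\Psi_s$ vanishes for omitted $z$ and is the same for all $z$ in a given $I$. The proof of Proposition~\ref{prop:apriori}, using only $|L_k|\le C\kF^2$ in \eqref{eq:pars}, gives for $s\le t$
\[
\|\N\widetilde\Psi_s\|\le C(\tau+\tau^2),\qquad \fC(\widetilde\Psi_s)\le C\lambda t(\tau+\tau^2).
\]
Duhamel's formula and \eqref{eq:patch} then yield
\[
\|\Psi_t-\widetilde\Psi_t\|\le Ct\kF M^{-1/2}(\tau+\tau^2)+C\lambda t\big(\kF M^{1/2}+\kF^2N^{-2\delta}\big)^{1/2}.
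\]
Next put $\xi_z=\Pi_z^\perp b_z\widetilde\Psi_s$. By \eqref{eq:inter},
\[
\Big(c_I^*c_IJ-J\sum_{z\in I}b_z^*b_z\Big)\widetilde\Psi_s=\sum_{z\in I}c_z^*J\Big(\xi_z-\frac1{|I|}\sum_{z'\in I}\xi_{z'}\Big).
\]
Since $\sum_{z\in\PP}c_z^*c_z\le C\N$, duality gives $\|\sum_zc_z^*\chi_z\|^2\le C\sum_z\|(\N+1)^{1/2}\chi_z\|^2$ for any vectors $\chi_z$. Subtracting the mean decreases a sum of squares, and $\N\ge1$ on the range of $\Pi_z^\perp$. The kinetic part of $(\He J-J\widetilde\HH)\widetilde\Psi_s$ therefore has norm at most $C\kF\fC(\widetilde\Psi_s)$. The coupling part is covered by \eqref{eq:E1}. Hence
\[
\|e^{-i\He t}\psi_0-J\widetilde\Psi_t\|\le Ct\,\tau(1+\tau)^2 .
\]
Add these estimates to Theorem~\ref{thm:main}, and use $\rho_1+\rho_2\le2\tau^2/\kF$ and $\kF^{-1}\le CM^{-1/2}$.
\end{proof}

\section{Proof of Theorem \ref{thm:opt}}\label{sec:opt}

\paragraph*{Fixed total momentum}
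Let $P=\sum_pp\,a_p^*a_p$ for fermions and $P=\sum_zk_zb_z^*b_z$ for bosons, so that $PJ=JP$. Let $\KK$ and $\KF$ be the operators $\HH$ and $\HF$ with $\beta=0$ and $y=0$. Put $T_q=P^2-2q\cdot P$. For $\phi=f_q$, the Lee--Low--Pines transformation \cite{LLP} gives
\begin{equation}\label{eq:LLP}
\begin{aligned}
\psi_t&=e^{-i\beta|q|^2t}e^{-iP\cdot y}\,f_q\otimes e^{-it(\KK+\beta T_q)}\Omega_0,\\
\Psi_t&=e^{-i\beta|q|^2t}e^{-iP\cdot y}\,f_q\otimes e^{-it(\KF+\beta T_q)}\Omega .
\end{aligned}
\end{equation}
Contributions from different $q$ are orthogonal.

\paragraph*{An impurity in uniform motion}
In this section and in Section~\ref{sec:slow} we take $g$ at $y=0$. For $v\in\R^3$ let $\omega_z=\epsilon_z-v\cdot k_z$ and
\[
\psi_t^v=e^{-it(\KK-v\cdot P)}\Omega_0,\qquad \Psi_t^v=e^{-it(\KF-v\cdot P)}\Omega .
\]
The bosonic state is coherent: $\Psi_t^v=e^{\alpha_t}e^{b^*(\eta_t)}\Omega$, with
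\[
\eta_t(z)=-ig_z\int_0^te^{-is\omega_z}\dd s,\qquad \alpha_t=-i\int_0^t\langle g,\eta_s\rangle\,\dd s,\qquad
\operatorname{Re}\alpha_t=-\tfrac12\|\eta_t\|^2 .
\]
For $v=0$ this is the function $\eta_t$ of Theorem~\ref{thm:coh}, and $\operatorname{Im}\alpha_t=\theta_t$.

We regard functions of a pair as operators from $\ell^2(\BF)$ to $\ell^2(\BF^c)$, so that $\|\cdot\|$ is the Hilbert--Schmidt norm. The operator $A=\lambda\sum_l\hat V(l)A_l$ is self-adjoint. Set
\[
\mu=\sup_{s\le t}\|\eta_s\|,\qquad \vartheta=\int_0^t\langle\eta_s,A\eta_s\rangle\,\dd s,\qquad
\sigma^2=\sum_{z\sim z'}|\eta_t(z)\eta_t(z')|^2 .
\]

\begin{prop}\label{prop:thouless}
If $\lambda t\le c$, then $\||P|^4\psi_t^v\|\le C(1+\mu)^8$ and
\begin{equation}\label{eq:up}
\|\psi_t^v-J\Psi_t^v\|\le C\Big(\Big\|\int_0^te^{is\omega}A\eta_s\,\dd s\Big\|+\sigma+|\vartheta|+\lambda^2t^2(\mu+\mu^2)\Big).
\end{equation}
If moreover $|\vartheta|\le1$, then
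\begin{equation}\label{eq:down}
\|\psi_t^v-J\Psi_t^v\|\ge\tfrac12|\vartheta|-C\lambda t\mu .
\end{equation}
\end{prop}

\begin{proof}
\emph{The Riccati equation.} Let $u_t=e^{-it(-\Delta+iv\cdot\nabla+\lambda V)}$, and let $Q$ project onto the momenta in $\BF$. Up to a phase, $\psi_t^v=\bigwedge_hu_tf_h$. For $\lambda t\le c$ the operator $Qu_tQ$ is invertible on the range of $Q$. With $\zeta_t=(1-Q)u_tQ(Qu_tQ)^{-1}$ we obtain Thouless' representation \cite{Tho}
\[
\psi_t^v=e^{\tilde\alpha_t}\bigwedge_{h\in\BF}(f_h+\zeta_tf_h)=e^{\tilde\alpha_t}e^{c^*(\zeta_t)}\Omega_0 .
\]
Differentiating $\zeta_t$ and $\det Qu_tQ$ gives
\[
i\dot\zeta=\omega\zeta+g+G,\qquad G=A\zeta-\zeta g^*\zeta,\qquad i\dot{\tilde\alpha}=\langle g,\zeta\rangle .
\]
Thus $\zeta_t=\eta_t-i\int_0^te^{-i(t-s)\omega}G_s\,\dd s$.

For $r\in\{2,\infty\}$ put $|\zeta|_r=\sum_ke^{|k|}\|\zeta\|_{\ell^r(L_k)}$. These norms dominate the Hilbert--Schmidt norm and the operator norm, respectively, and are invariant under $e^{-is\omega}$. They satisfy
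\[
|A\zeta|_r\le C\lambda|\zeta|_r,\quad |\zeta g^*\zeta'|_r\le C\lambda|\zeta|_\infty|\zeta'|_r,\quad
|\eta_s|_\infty\le C\lambda t,\quad|\eta_s|_2\le C\mu .
\]
For $\lambda t\le c$ the integral equation is therefore solved by contraction in $|\cdot|_\infty$. The solution is $\zeta$, by uniqueness in operator norm. Inserting the bounds into the equation gives, for $s\le t$,
\begin{equation}\label{eq:zeta}
|\zeta_s|_\infty\le C\lambda t,\quad|\zeta_s|_2\le C\mu,\quad|\zeta_s-\eta_s|_2\le C\lambda t\mu,\quad
\|G_s-A\eta_s\|\le C\lambda^2t\mu .
\end{equation}

\emph{Moments.} We have $\langle e^{c^*(\zeta)}\Omega_0,e^{c^*(\zeta')}\Omega_0\rangle=\det(1+\zeta^*\zeta')$. In particular
\[
\langle\psi_t^v,e^{\N}\psi_t^v\rangle=\frac{\det(1+e\,\zeta_t^*\zeta_t)}{\det(1+\zeta_t^*\zeta_t)}\le e^{C\mu^2},
\]
so $\|(\N+1)^2\psi_t^v\|\le C(1+\mu)^4$. A commutator with a component of $P$ multiplies the argument of $c^*$ by the same component of $k_z$. Hence $|P|^4\psi_t^v$ is a sum of boundedly many terms $c^*(\zeta^{(1)})\cdots c^*(\zeta^{(n)})\psi_t^v$ with $n\le4$ and $\|\zeta^{(i)}\|\le C\mu$. The standard bound $\|c^*(\zeta)\xi\|\le\|\zeta\|\,\|(\N+1)^{1/2}\xi\|$ proves the first claim.

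\emph{The overlap.} Let $\chi=e^{\alpha_t}e^{c^*(\eta_t)}\Omega_0$. The determinant formula shows $\|\chi\|\le1$. Expand $\chi$ in the vectors $c_X^*\Omega_0$ with $X\subset\PP$. The admissible terms add up to $J\Psi_t^v$. Every other nonzero term has two holes at distance at most $5R$, and is orthogonal to the range of $J$. Therefore
\begin{equation}\label{eq:chi}
\|\chi-J\Psi_t^v\|^2\le1-\|\Pi\Psi_t^v\|^2\le\sum_{z\sim z'}\|b_zb_{z'}\Psi_t^v\|^2=\sigma^2 .
\end{equation}
Write $\langle\psi_t^v,\chi\rangle=e^\ell$, where $\ell=\overline{\tilde\alpha_t}+\alpha_t+\tr\log(1+\zeta_t^*\eta_t)$. The differential equations give
$\partial_s(\overline{\tilde\alpha_s}+\alpha_s+\langle\zeta_s,\eta_s\rangle)=i\langle G_s,\eta_s\rangle$.
Also $|\tr\log(1+B)-\tr B|\le\|B\|^2$ if $B$ has operator norm at most $1/2$. By \eqref{eq:zeta} we conclude that
\begin{equation}\label{eq:ell}
\ell=i\vartheta+O(\lambda^2t^2\mu^2).
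\end{equation}
For \eqref{eq:down} we may assume $\lambda t\mu\le1$. It then follows from \eqref{eq:chi}, \eqref{eq:ell}, $\|\psi_t^v-\chi\|\ge|1-e^\ell|$ and $\sigma\le C\lambda t\mu$.

For the upper bound, normalization gives $\operatorname{Re}\tilde\alpha_t\ge-\frac12\|\zeta_t\|^2$. Hence
\[
-\operatorname{Re}\ell\le\tfrac12\|\zeta_t-\eta_t\|^2+\|\zeta_t^*\eta_t\|^2\le C\big(\|\zeta_t-\eta_t\|^2+\sigma^2\big).
\]
Here we used $\|\eta_t^*\eta_t\|\le C\sigma$, which holds because two pairs of $\PP$ with the same particle collide. Since $\operatorname{Re}\ell\le0$,
\[
\|\psi_t^v-\chi\|^2\le2-2\operatorname{Re}e^\ell\le-2\operatorname{Re}\ell+(\operatorname{Im}\ell)^2 .
\]
The integral equation and \eqref{eq:zeta}--\eqref{eq:ell} now give \eqref{eq:up}.
\end{proof}

\begin{lem}[Double scattering]\label{lem:double}
Let $k\in S$ have maximal length, and put
\begin{gather*}
\mathcal G=\{z\in L_k:\ p_z\cdot(k-l)\ge0\text{ for all }l\in S\cup\{0\}\},\\
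\mathfrak n=\#\{z\in\mathcal G:|\omega_z|\le1/(4t)\}.
\end{gather*}
If $\max\{1,\lambda\}\,t\le c$, then $\dist(\psi_t^v,\mathcal H_S)\ge c\min\{1,\lambda^2t^2\sqrt{\mathfrak n}\}$.
\end{lem}

\begin{proof}
For $z\in\mathcal G$ and $l\in S\cup\{0\}$ we have $|p_z+k-l|\ge|p_z|$. So $p_z+k\notin\BF\cup(\BF+S)$. The vector $2k$ is not in $S$, and $k+k$ is its only decomposition into two elements of $S$. The Dyson series therefore gives
\[
|\langle f_{p_z+k},u_tf_{h_z}\rangle|\ge\lambda^2|\hat V(k)|^2\,
\Big|\int_0^t\!\!\int_0^se^{is(\omega_z+2|k|^2)+is'\omega_z}\,\dd s'\dd s\Big|-C\lambda^3t^3 .
\]
For the pairs counted by $\mathfrak n$ the phase is at most $1$ in modulus, so the right side is at least $c\lambda^2t^2$. Let $\gamma$ be the compression of $u_tQu_t^*$ to the corresponding momenta $p_z+k$. In the Slater determinant $\psi_t^v$, all these modes are empty with probability $\det(1-\gamma)\le e^{-\tr\gamma}\le e^{-c\lambda^4t^4\mathfrak n}$. In states of $\mathcal H_S$ they are always empty.
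\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Let $v$ be a positive multiple of some $k\in\Z^3\setminus\{0\}$. In \eqref{eq:LLP} take $q=jk$ and $\beta=|v|/(2|q|)$, so that $\beta T_q=\beta P^2-v\cdot P$. Let $j\to\infty$ with all other parameters fixed. By Duhamel's formula and the moment bound of Proposition~\ref{prop:thouless}, the last factors in \eqref{eq:LLP} converge to $\psi_t^v$ and $\Psi_t^v$. It is therefore enough to prove lower bounds for these states.

(a) The first inequality holds because both approximations lie in $\mathcal H_S$. Take $k$ as in Lemma~\ref{lem:double}. Then $k\cdot(k-l)>0$ for $l\in S\cup\{0\}$, $l\ne k$. Every lattice line parallel to $k$ within distance $c\kF$ of the origin thus carries a pair of $\mathcal G$, and $|\mathcal G|\ge c\kF^2$. The energies of these pairs lie in $[1,C\kF]$. Some interval of length $1/(2t)$ with positive centre contains at least $c\kF^2/\max\{1,\kF t\}$ of them. Choose $v$ so that $v\cdot k$ is this centre. Then $\lambda^2t^2\sqrt{\mathfrak n}\ge c\rho_1$, and the lemma applies.

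(b) The assumptions imply $t\le\kF^{-1/6}$. By (a) we may suppose $\rho_2\ge\rho_1$, which forces $t\ge\kF^{-1/3}$. Take $v=(2\lfloor\kF\rfloor+1)e_1$. We show that
\begin{equation}\label{eq:theta}
\vartheta=\Big(\frac{2\pi}3(1+2\log2)+o(1)\Big)\rho_2\qquad(\kF\to\infty).
\end{equation}
Since $\mu\le C\sqrt\nu$ by \eqref{eq:pars}, the bounds \eqref{eq:down} and \eqref{eq:pairF} then give $\Err(t)\ge c\rho_2-C\rho_1$. A convex combination with (a) finishes the proof.

The operator $A$ acts separately on each lattice line parallel to $e_1$. Let $n_m$ be the number of lines on which $\BF$ occupies the sites $-m,\dots,m$. Counting lattice points in an annulus gives $n_m\le C\kF$, and $n_m=\pi(2m+1)+O(1+\sqrt{\kF^2-m^2})$ for $m+1\le\kF$.

Pairs at the left end of a line, and pairs on lines with $m=0$, have $|\omega_z|\ge\kF$. The operator $A$ does not couple them to the other pairs, so they contribute $O(\lambda^3)$ in total to $\langle\eta_s,A\eta_s\rangle$.

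At the right end of a line with $m=\lfloor\kF\rfloor-j\ge1$ there are three pairs, $(m+1,m)$, $(m+2,m)$ and $(m+1,m-1)$. Their frequencies $\omega_z$ are $-2j$, $-4j+2$ and $-4j-2$. The operator $A$ couples the first to the second with coefficient $\lambda$, and the first to the third with coefficient $-\lambda$. These pairs contribute
\[
4\lambda^3\int_0^s\!\!\int_0^s\sin(2r)\sin\big(2j(2r-r')\big)\,\dd r\,\dd r'=8\lambda^3s^3F_s(2js),
\]
where
\[
F_s(\xi)=\int_0^1\!\!\int_0^1\frac{\sin2sr}{2s}\,\sin\big(\xi(2r-r')\big)\,\dd r\,\dd r' .
\]
One integration by parts in each variable shows $|F_s(\xi)|\le C/(1+\xi^2)$. As $s\to0$, $F_s$ converges uniformly to the function $F_0$ in which $\sin(2sr)/(2s)$ is replaced by $r$. Dominated convergence for the Riemann sum in $j$ gives, uniformly for $\kF^{-2/5}\le s\le\kF^{-1/6}$,
\[
\langle\eta_s,A\eta_s\rangle=8\pi\lambda^3\kF s^2\Big(\int_0^\infty F_0(\xi)\,\dd\xi+o(1)\Big).
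\]
For smaller $s$ the same bounds give $O(\lambda^3(\kF s^2+1))$, which contributes $o(\rho_2)$ to $\vartheta$. Finally, inserting a factor $e^{-a\xi}$ and letting $a\downarrow0$,
\[
\int_0^\infty F_0(\xi)\,\dd\xi=\int_0^1r\log\frac{2r}{|2r-1|}\,\dd r=\frac14+\frac{\log2}2 .
\]
Integration over $s$ proves \eqref{eq:theta}.
\end{proof}

\section{Proof of Theorem \ref{thm:L2}}

We show that replacing $V$ by $V_R$ changes each of $\psi_t$ and $\Psi_t$ by at most the first term in the claimed bound. Theorem~\ref{thm:main} for $V_R$ then gives the result. By approximation we may assume $\phi\in H^2$.

For a real potential $U$ of mean zero, let $\mathbb V_1(U)$ and $\mathbb V_2(U)$ be the last two terms of \eqref{eq:H} with $U$ in place of $V$. Put $\mathbb T=\HH_0+\kF(\N+1)$.

\begin{lem}\label{lem:form}
For $\lambda\le1$, expectations in normalized states satisfy, with an absolute constant $C$,
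\begin{gather*}
|\langle\mathbb V_1(U)\rangle|+|\langle[\N,\mathbb V_1(U)]\rangle|\le C\|U\|_2\sqrt{\kF\langle\mathbb T\rangle},\\
|\langle\mathbb V_2(U)\rangle|\le\min\big\{C\|U\|_2\langle\mathbb T\rangle,\ 2\|U\|_\infty\langle\N\rangle\big\}.
\end{gather*}
\end{lem}

\begin{proof}
It suffices to work at fixed $y$. With $e_p=||p|^2-\kF^2|$ we have $\epsilon_z=e_{p_z}+e_{h_z}$ and
$\HH_0=\sum_{p\notin\BF}e_pa_p^*a_p+\sum_{h\in\BF}e_ha_ha_h^*$.
The one-particle density matrix satisfies $0\le\gamma\le1$. Hence
\[
\sum_{h\in\BF}|\gamma(p,h)|^2\le\gamma(p,p),\qquad\sum_{p\notin\BF}|\gamma(p,h)|^2\le1-\gamma(h,h)
\]
for $p\notin\BF$ and $h\in\BF$, respectively. It follows that $\sum_z(\epsilon_z+\kF)|\langle c_z\rangle|^2\le\langle\mathbb T\rangle$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:shell}(ii) give the first bound.

Summing over shells of unit thickness shows $\sum_p(e_p+\kF)^{-2}\le C$. By the inequalities of H\"older and Hausdorff--Young,
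\[
|\langle f,Uf\rangle|\le\|U\|_2\|f\|_4^2\le C\|U\|_2\|\hat f\|_{4/3}^2\le C\|U\|_2\sum_p(e_p+\kF)|\hat f(p)|^2 .
\]
Apply this, or the trivial bound by $\|U\|_\infty$, to particles and holes separately. No constant arises from reordering the hole operators, because $\hat U(0)=0$.
\end{proof}

Choose $K$, depending only on $V$, so that $C\|V-V_K\|_2\le1/2$ with the constant of the lemma. Split the potential at $|k|=K$ in $\mathbb V_2$. The conserved energy is $\beta\|\nabla\phi\|^2\le\kF$. So along the evolution with $V$, or with any $V_R$,
\[
\langle\mathbb T\rangle\le C\kF\langle\N+1\rangle+C\sqrt{\kF\langle\mathbb T\rangle}+\tfrac12\langle\mathbb T\rangle ,
\]
and therefore $\langle\mathbb T\rangle\le C\kF\langle\N+1\rangle$. Only $\mathbb V_1$ fails to commute with $\N$. Hence $\partial_t\langle\N\rangle\le C\kF\langle\N+1\rangle^{1/2}$, and so
\[
\langle\mathbb T\rangle\le C\kF(1+\kF t)^2 .
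\]
The lemma bounds the difference of the two Hamiltonians, as a form, by $C\|V-V_R\|_2\mathbb T$. If $\psi_t'$ is the evolution with $V_R$, then
\[
\|\psi_t-\psi_t'\|^2\le2\int_0^t|\partial_s\langle\psi_s',\psi_s\rangle|\,\dd s\le C\|V-V_R\|_2(1+\kF t)^3 .
\]
For the bosonic evolution take $\mathbb T=\dd\Gamma(\epsilon)+\kF(\N+1)$. There is no term $\mathbb V_2$, and $\sum_z(\epsilon_z+\kF)|\langle b_z\rangle|^2\le\langle\mathbb T\rangle$ is immediate. The same argument applies.\qed

\section{Proof of Theorems \ref{thm:coh} and \ref{thm:slow}}\label{sec:slow}

We use the notation of Section~\ref{sec:opt} with $v=0$. In estimates that contain $\kF^\varepsilon$, constants may depend on $\varepsilon$, and we write $\kF^\varepsilon$ also for its fixed powers.

For $0<t\le1$ put $w(a)=\min\{t,1/|a|\}$. Then $|\eta_s(z)|\le C\lambda w(\epsilon_z)$ for $s\le t$, and
\begin{equation}\label{eq:w}
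w(a+b)\le(1+|b|)\,w(a),\qquad w(a)^2\le4\sum_{E=2^j/t,\ j\ge0}E^{-2}\,\mathbf 1(|a|\le E).
\end{equation}
Sums over $E$ and $E'$ below run over these dyadic values.

\begin{proof}[Proof of Theorem \ref{thm:coh}]
In the representation \eqref{eq:LLP} the coherent state of the theorem becomes $\Psi_t^0$. We have
\[
(i\partial_s-\KK-\beta T_q)J\Psi_s^0=-\EE\Psi_s^0-\beta JT_q\Psi_s^0 .
\]
In $\Psi_s^0$ the occupation numbers are independent Poisson variables with means $|\eta_s(z)|^2$. Hence $\|\N\Psi_s^0\|\le\mu_t+\mu_t^2$. Each component of $P$ has mean zero, by the symmetry $(p,h)\mapsto(-p,-h)$. Its second and fourth cumulants are at most $C\mu_t^2$. Thus $\|T_q\Psi_s^0\|\le C(1+|q|)(\mu_t+\mu_t^2)$. Now use \eqref{eq:crude} and Duhamel's formula, and sum the squares over $q$.

By \eqref{eq:w}, Lemma~\ref{lem:low}(i) and $|\PP|\le C\kF^2$,
\begin{equation}\label{eq:w2}
\sum_{z\in\PP}w(\epsilon_z)^2\le C\sum_E\frac{\min\{E,\kF\}^2+\kF^\varepsilon}{E^2}
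\le C\big(\log(1+\kF^2t^2)+\kF^\varepsilon t^2\big).
\end{equation}
This gives the bound on $\mu_t$.
\end{proof}

\begin{lem}[Static impurity]\label{lem:static}
For $\lambda,t\le1$ with $\lambda t\le c$, we have $d_t:=\|\psi_t^0-J\Psi_t^0\|\le C\lambda^2(t+\kF^\varepsilon t^2)$.
\end{lem}

\begin{proof}
We estimate the terms in \eqref{eq:up}. By \eqref{eq:w2}, $\mu\le C\lambda\kF^\varepsilon$, which settles the last term.

Let $z\in\PP$, $l\in S$, and let $z'=z^\pm$ be a pair. If $\epsilon_z\le1/t$, estimate the following integral trivially; otherwise compute it. In both cases
\[
\Big|\int_0^te^{is\epsilon_{z'}}\eta_s(z)\,\dd s\Big|\le C\lambda\,w(\epsilon_z)\big(w(\epsilon_z)+w(\epsilon_{z'})+w(\epsilon_{z'}-\epsilon_z)\big).
\]
Each of $\epsilon_z$, $\epsilon_{z'}$ and $\epsilon_{z'}-\epsilon_z$ has the form $2m\cdot h_z+O(1)$ with $m\in\Z^3$ and $0<|m|\le2R$. So has the energy of every pair of $\PP$ that collides with $z$. The first two terms of \eqref{eq:up} are therefore at most $C\lambda^2\sqrt\Sigma$, where
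\[
\Sigma=\sum_{0<|m|\le2R}\ \sum_{z\in\PP}w(\epsilon_z)^2w(m\cdot h_z)^2
\le C\sum_{E,E'}\frac{E^{3/2}E'^{1/2}+\kF^\varepsilon}{E^2E'^2}\le C(t^2+\kF^\varepsilon t^4).
\]
Here we used \eqref{eq:w} and Lemma~\ref{lem:low}(ii).

For $\vartheta$ we use the three types from the proof of Proposition~\ref{prop:err}. If $z,z+l\in L_k$, a trivial estimate or an integration by parts gives
\[
|\eta_s(z+l)-\eta_s(z)|\le C\lambda\Big|\int_0^se^{-ir\epsilon_z}(e^{-2irk\cdot l}-1)\,\dd r\Big|\le C\lambda t\,w(\epsilon_z).
\]
By the Cauchy--Schwarz inequality and \eqref{eq:w2}, types I and II contribute at most $C\lambda^2t\kF^\varepsilon$ to $|\langle\eta_s,A_l\eta_s\rangle|$. In type III we have $|l\cdot h_z|<R^2$, so $\epsilon_{z^\pm}=\epsilon_z+O(1)$. By Lemma~\ref{lem:low}(ii) with $E'=R^2$, these terms contribute at most
$C\lambda^2\sum_EE^{-2}(E+\kF^\varepsilon)\le C\lambda^2t\kF^\varepsilon$.
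Hence $|\vartheta|\le C\lambda^3t^2\kF^\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slow}]
We may assume $\lambda t\le c$, since otherwise $\lambda^2t\ge c^2$. Fix $q$ and define the first-order correction in $\beta$,
\[
\Xi_t=-i\beta\int_0^te^{-i(t-s)\KF}T_q\Psi_s^0\,\dd s .
\]
We have $e^{-is\KF}=e^{i\theta_s}W(\eta_s)e^{-is\,\dd\Gamma(\epsilon)}$. The shift property of Weyl operators gives
$\|(\N+1)^2W(\eta)\xi\|\le C(1+\|\eta\|)^4\|(\N+1)^2\xi\|$.
Since $P$ has integer spectrum, $|T_q|\le(1+2|q|)P^2$. On states with all bosons in $\PP$ we also have $P^2\le R^2\N^2$. Finally $\|\N^4\Psi_s^0\|\le C\mu(1+\mu)^7$. Altogether
\[
\|(\N+1)^2\Xi_t\|\le C(1+|q|)\lambda t\kF^\varepsilon .
\]
Direct computation gives
\begin{align*}
(i\partial_s-\KF-\beta T_q)(\Psi_s^0+\Xi_s)&=-\beta T_q\Xi_s,\\
(i\partial_s-\KK-\beta T_q)(\psi_s^0+J\Xi_s)&=-\beta T_q(\psi_s^0-J\Psi_s^0)-\EE\Xi_s-\beta JT_q\Xi_s .
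\end{align*}
By \eqref{eq:crude}, the terms on the right that contain $\Xi_s$ have norm at most $C(1+|q|)^2\lambda t\kF^\varepsilon$. For the remaining term, Lemma~\ref{lem:static} and Proposition~\ref{prop:thouless} give
\[
\|P^2(\psi_s^0-J\Psi_s^0)\|^2\le d_s\,\big\||P|^4(\psi_s^0-J\Psi_s^0)\big\|\le C\lambda^2t\kF^\varepsilon .
\]
Apply Duhamel's formula to both equations. The correction $J\Xi_t$ cancels in $\psi_t-J\Psi_t$. After summing over $q$ we obtain
\begin{equation}\label{eq:mobile}
\big|\,\|\psi_t-J\Psi_t\|-d_t\big|\le C\lambda\kF^\varepsilon t^{3/2}\|\phi\|_{H^2}.
\end{equation}
Together with Lemma~\ref{lem:static} this proves \eqref{eq:slow}.

Now let $V(x)=2\cos(e_1\cdot x)$ and $\lambda=1$. In Lemma~\ref{lem:double} with $k=e_1$ we have $\mathcal G=L_{e_1}$. For integers $1\le m\le\kF$,
\[
\#\{z\in L_{e_1}:\epsilon_z\le2m-1\}=\#\{q\in\Z^2:0\le\kF^2-|q|^2<m^2\}=\pi m^2+O(\kF^{2/3}).
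\]
The last step is Sierpi\'nski's estimate $\#\{q\in\Z^2:|q|\le r\}=\pi r^2+O(1+r^{2/3})$; see \cite{Hux}. In the range of (a) we get $\mathfrak n\ge ct^{-2}$, and hence $d_t\ge ct$. Then \eqref{eq:mobile} with $\varepsilon<1/6$ proves (a).

For (b), let $\kF^2$ be the product of the first $j$ primes congruent to $1$ modulo $4$. It has $2^{j+2}$ representations as a sum of two squares, and $j\ge c\log\kF/\log\log\kF$. Each representation gives a pair in $L_{e_1}$ of energy $1$. At $t=2^{-j/4}$, Lemma~\ref{lem:double} gives $d_t\ge c$. For $\beta=0$ we have $\|\psi_t-J\Psi_t\|=d_t$.
\end{proof}

\section{Proof of Corollary \ref{cor:dec}}

We have $\|\eta_s\|^2=2\sum_z|g_z|^2\epsilon_z^{-2}(1-\cos s\epsilon_z)$ and $\epsilon_z\ge1$. Averaging over $s\in[0,t]$ shows that
\[
c_t\,\lambda\sqrt\fS\le\mu_t\le2\lambda\sqrt\fS\qquad(t>0),
\]
with $c_t>0$ depending only on $t$. For the upper bound we may assume $\lambda\sqrt\fS\le1$. It then follows from Theorem~\ref{thm:coh} and $\|W(\eta)\Omega-\Omega\|\le\|\eta\|$.

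For the lower bound, choose $T'\in(0,T]$ so small that the error in Theorem~\ref{thm:coh} is at most $\mu_s/4$ whenever $s\le T'$ and $\mu_s\le1$. Let $a=\min\{1,\mu_{T'}\}$, and let $s\le T'$ be the first time at which $\|\eta_s\|=a$. Then $\mu_s=a$. The one-boson component of the coherent state has norm $ae^{-a^2/2}\ge a/2$, and $J$ is isometric on it. So $\psi_s$ has distance at least $a/4$ from $L^2(\Lambda)\otimes\Omega_0$.

The bounds $c\log\kF\le\fS\le C_\varepsilon\kF^\varepsilon$ follow from Lemma~\ref{lem:low}(i),(iii) and $|L_k|\le C\kF^2$, by the identity
\[
\sum_{z\in L_k}\epsilon_z^{-2}=2\int_1^\infty\#\{z\in L_k:\epsilon_z\le E\}\,E^{-3}\dd E .
\]
Finally, fix $k\in S$ and $h$ with $\epsilon=2k\cdot h+|k|^2\ge1$. Then $(h+k,h)$ is a pair for at most $\epsilon$ integer values of $\kF^2$. Among the points with $|h|^2\le n$, each value of $\epsilon$ occurs $O(n)$ times, and $\epsilon\le C\sqrt n$. The sum of $\fS$ over $\kF^2\le n$ is thus at most $Cn\sum_{\epsilon\le C\sqrt n}\epsilon^{-1}\le Cn\log n$.\qed

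\appendix
\section{Lattice point estimates}

The first lemma is standard. Finer estimates of this kind are proved in \cite[Appendix~A]{CHN}.

\begin{lem}[Shells and slabs]\label{lem:shell}
There is an absolute constant $C$ such that for all $k,m\in\Z^3\setminus\{0\}$:
\begin{enumerate}
\item[(i)] $|L_k|\le C|k|\kF^2$, and each value of $m\cdot h_z$ is taken by at most $C|k|\kF$ pairs $z\in L_k$. In particular this holds for each value of $\epsilon_z=2k\cdot h_z+|k|^2$.
\item[(ii)] $\sum_{z\in L_k}(\epsilon_z+\kF)^{-1}\le C\kF$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the lattice points with $\kF-d\le|h|\le\kF$ that lie in a slab of width $b$. The unit cubes around them lie in a slab of width $b+2$, and in a shell whose plane sections have area at most $2\pi(\kF+1)(d+2)$. So there are at most $C\kF(1+d)(1+b)$ such points. For (i) take $d=|k|$, with $b=2\kF$ or $b=0$.

For (ii), the pairs with $\epsilon_z>\kF^2$ contribute at most $N/\kF^2\le C\kF$. The others have $\epsilon_z\le3\kF\min\{|k|,\kF\}$. Taking $d=E/\kF$ and $b=E/|k|$ shows that, for $E\ge\kF$, at most $CE(1+E/|k|)$ pairs have $\epsilon_z\le E$. Summing $1+E/|k|$ over the relevant dyadic values of $E$ gives $O(\log\kF+\kF)$.
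\end{proof}

\begin{lem}[Pairs of low energy]\label{lem:low}
Let $k\in S$, $m\in\Z^3$ with $0<|m|\le2R$, $E,E'\ge1$ and $\varepsilon>0$. Then
\begin{enumerate}
\item[(i)] $\#\{z\in L_k:\epsilon_z\le E\}\le C_\varepsilon(E^2+\kF^\varepsilon)$;
\item[(ii)] $\#\{z\in L_k:\epsilon_z\le E,\ |m\cdot h_z|\le E'\}\le C_\varepsilon(E\min\{E,E'\}+\kF^\varepsilon)$;
\item[(iii)] $\#\{z\in L_k:\epsilon_z\le E\}\ge cE^2$ if $C\sqrt{\kF}\le E\le\kF$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\kF$ is large and $\varepsilon<1$.

(i) We use the following case of Shiu's theorem \cite[Theorem~1]{Shiu}. Let $f\ge0$ be multiplicative and bounded by the divisor function. For fixed $\gamma>0$ and $x^\gamma\le Y\le x$,
\[
\sum_{x-Y<n\le x}f(n)\le C_\gamma\frac Y{\log x}\exp\Big(\sum_{p\le x,\ p\text{ prime}}\frac{f(p)}p\Big).
\]
Let $f(n)$ be the number of ideals of norm $n$ in a fixed imaginary quadratic field. Then $f=1*\chi$ with a nonprincipal real character $\chi$, and the sum over primes is $\log\log x+O(1)$. As there are at most six units, the field has $O(Y)$ integers with norm in $(x-Y,x]$.

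Since $|L_k|\le C\kF^2$, we may assume $E\le c\kF$. If $\epsilon_z\le E$, then $0\le\kF^2-|h_z|^2\le E$ and $|k\cdot h_z|\le CE$. Therefore
\[
0\le|k|^2\kF^2-|h_z\times k|^2=|k|^2(\kF^2-|h_z|^2)+(k\cdot h_z)^2\le CE^2 .
\]
On a line parallel to $k$, the holes of $L_k$ lie in a segment of length $|k|$. So the map $z\mapsto h_z\times k\in\Z^3\cap k^\perp$ has bounded fibres. In a basis of this planar lattice, $|h_z\times k|^2=an_1^2+2bn_1n_2+a'n_2^2$ with integers $a,b,a'$ and $D=aa'-b^2>0$. Then $a|h_z\times k|^2$ is the norm of the algebraic integer $an_1+bn_2+n_2\sqrt{-D}$. Apply the preceding bound with $x=a|k|^2\kF^2$ and $Y=C(E^2+\kF^\varepsilon)$.

(ii) If $m$ is parallel to $k$, then $\epsilon_z\le C\min\{E,E'\}$ and (i) applies. If $E\le E'$, then (i) applies as well. Suppose therefore that $m$ and $k$ are independent and $E'<E$. If $E\ge c\kF$, Lemma~\ref{lem:shell}(i) gives the bound $C\kF E'\le CEE'$. If $E<c\kF$, each of the $O(EE')$ values of $(k\cdot h_z,m\cdot h_z)$ confines $h_z$ to a line at distance at most $\kF/2$ from the origin. Such a line meets the shell $\kF-R\le|h|\le\kF$ in two segments of bounded length.

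(iii) Consider a lattice line parallel to $k$ whose distance $r$ from the origin satisfies $|k|^2\le\kF^2-r^2\le(E/(4|k|))^2$. It meets $\BF$, and so it carries a pair $z\in L_k$. This pair has $\epsilon_z\le E/2+|k|^2\le E$. These lines correspond to the points of a fixed planar lattice in an annulus of area at least $cE^2$ and perimeter $O(\kF)$. There are at least $cE^2-C\kF$ of them.
\end{proof}

\end{document}
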